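\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{\widetilde{L}}
\newcommand{\BU}{(\mathrm{BU})}
\newcommand{\UC}{(\mathrm{UC})}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title[Backward uniqueness and volume growth]{Backward uniqueness for the heat equation and volume growth of graphs and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
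Stochastic completeness means that a bounded solution of the heat equation is determined by its initial value. We find exactly which volume bounds force it to be determined by its final value. On complete Riemannian manifolds the answer is Grigor'yan's test for stochastic completeness. On weighted graphs with an intrinsic metric it is a new test, which depends on the size of the jumps. For finite jump size the critical growth is $\exp(r\log^3r)$ instead of $\exp(r^2\log r)$. Whenever the test fails, we construct a stochastically complete tree whose heat semigroup annihilates a nonzero bounded function.
\end{abstract}
\maketitle

\section*{Introduction}
Keller and Lenz \cite{KL} developed the theory of the heat equation on arbitrary weighted graphs. They identified stochastic completeness at infinity with the property that bounded solutions are determined by their initial values. Much of the later work asked which volume growth guarantees this. On a complete manifold whose balls satisfy $\vol B_r\le e^{f(r)}$, the sharp condition is Grigor'yan's test \cite{Gri}
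\begin{equation}\label{grig}
\int^\infty\frac{r}{f(r)}\,dr=\infty .
\end{equation}
On graphs the test is false for the combinatorial distance \cite{Woj}. It is true for intrinsic metrics in the sense of \cite{FLW}. After a first result in \cite{GHM}, this was shown by Folz \cite{Fol} and, for all intrinsic metrics with finite balls, by Huang, Keller and Schmidt \cite{HKS}. Recent refinements by capacities can be found in \cite{ADF,GHHS}. So, for bounded solutions and forward in time, graphs and manifolds obey the same law, however long the jumps are.

\smallskip

This paper treats the other half of the uniqueness problem: can two different bounded temperature distributions become equal in finite time? If they cannot, we speak of backward uniqueness. We
\begin{itemize}
\item find the exact volume test for backward uniqueness on weighted graphs (Theorem~\ref{main}),
\item show that stochastic completeness does not imply backward uniqueness, even for trees with standard weights (Theorem~\ref{standard}),
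\item determine the critical polynomial growth for standard weights and the combinatorial distance (Corollary~\ref{cubic}),
\item prove that on manifolds the exact test is \eqref{grig}, with no assumption on curvature (Theorem~\ref{manifold}).
\end{itemize}
Backward in time, graphs and manifolds turn out to obey different laws. Each function in the following table guarantees backward uniqueness, and ceases to do so if the exponent of its last factor is increased. Forward uniqueness holds for $f(r)=r^2\log r$ in every row.
\begin{center}
\begin{tabular}{l|l}
setting & $f(r)$\\ \hline
complete manifolds & $r^2\log r$\\
graphs with jumps $O(r^\beta)$ at distance $r$, $|\beta|<1$ & $r^{1-\beta}(\log r)^3$\\
graphs with finite jump size & $r(\log r)^3$\\
graphs with arbitrary jumps & $\log r\,(\log\log r)^2$
\end{tabular}
\end{center}

\smallskip

Let us compare this with earlier work. On $\ell^2$ the semigroup is injective by the spectral theorem, and frequency methods give backward uniqueness in related $\ell^2$ settings \cite{LM}. Bounded solutions are in general out of reach of these arguments. Nor can one hope to invert the semigroup: a Markov semigroup on $\ell^1$ which is bounded below has a bounded generator \cite{MG}. The closest results we know are those on analyticity in time, due to Dong and Zhang \cite{DZ} for manifolds with a lower Ricci bound and to Han, Hua and Wang \cite{HHW} for graphs. We are not aware of an earlier sharp volume criterion, or of an earlier stochastically complete graph without backward uniqueness. A discrepancy between graphs and manifolds is known for forward uniqueness of \emph{unbounded} solutions, which can fail at growth $\exp(Cr\log r)$, see \cite{Hua,HKS}. There it disappears when one restricts to bounded solutions.

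\smallskip

Our test comes from the balance of two quantities. Suppose that heat leaves a set of measure $e^H$ with probability at most $e^{-k}$, where $k\le H$. Then, up to an error $e^{-k}$, a bounded solution extends to a holomorphic function of time of size at most $e^k$, in a strip of width about $\sqrt{k/H}$. If these widths have infinite sum over dyadic $k$, zeros propagate through any time interval. If the sum is finite, we use the widths to build a counterexample.

Several ingredients are classical. The exit estimate is an $\ell^p$ version of the method of exponential weights \cite{Dav}. The square root comes from the angle of analyticity on $L^p$ found by Liskevich and Perelmuter \cite{LP}. Lemma~\ref{propagation} is a variant of Beurling's quasi-analyticity theorem \cite[Chapter VII]{Koo}, which we prove by an iteration in the spirit of \cite{Gri}. The link between uniqueness for the heat equation and quasi-analytic classes goes back to T\"acklind \cite{Tac}. On manifolds we combine it with iterated energy estimates as in \cite{DZ}.

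\smallskip

Section~\ref{Framework} contains the setting and the results. Section~\ref{Estimates} provides two estimates on $\ell^p$, and Section~\ref{Continuation} derives the sufficiency of the test from them. Necessity is proven in Section~\ref{Trees}. Manifolds are treated in Section~\ref{Manifolds} and standard weights in Section~\ref{Standard}.

\section{Framework and results}\label{Framework}
We use the setting of \cite{KL}. A weighted graph consists of a countable set $V$, a measure $m:V\to(0,\infty)$, a killing term $c:V\to[0,\infty)$ and a symmetric $b:V\times V\to[0,\infty)$ with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$. We write $x\sim y$ if $b(x,y)>0$. The graph has \emph{standard weights} if $m\equiv1$, $c\equiv0$ and $b$ takes values in $\{0,1\}$. For bounded $u$ let
$$\LL u(x)=\frac1{m(x)}\sum_yb(x,y)(u(x)-u(y))+\frac{c(x)}{m(x)}u(x).$$
The generator of the associated regular Dirichlet form is denoted by $L$. For finite $B\subseteq V$, the Dirichlet restriction $L_B$ extends a function on $B$ by zero, applies $\LL$ and restricts to $B$. Its semigroup and resolvent are Markovian.

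A \emph{bounded solution} on $[0,T]$ is a bounded function $(t,x)\mapsto u_t(x)$ on $[0,T]\times V$ which is continuous in $t$ and satisfies $\partial_tu=-\LL u$ for $0<t<T$. By dominated convergence it is then $C^1$ in $t$ on $[0,T]$. For $g\in\ell^\infty(V)$ the function $e^{-tL}g$ is a bounded solution. If $c\equiv0$ and the graph is stochastically complete, that is $e^{-tL}1=1$, then there are no others \cite[Theorem 1 and Section 5]{KL}.

\begin{definition}
A weighted graph satisfies $\BU$ if, for all $T>0$, every bounded solution on $[0,T]$ with $u_T=0$ vanishes identically. It satisfies $\UC$ if, for every bounded solution and every $x\in V$, the function $t\mapsto u_t(x)$ vanishes identically as soon as it vanishes on an interval of positive length.
\end{definition}

A pseudo metric $\varrho$ on $V$ is \emph{intrinsic} if $\sum_yb(x,y)\varrho(x,y)^2\le m(x)$ for all $x$. Given $o\in V$, we put $|x|=\varrho(o,x)$ and $B_r=\{x:|x|\le r\}$. A \emph{growth function} is any nondecreasing $f:[0,\infty)\to[1,\infty)$.

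\begin{definition}
Let $-1<\beta\le1$ and let $f$ be a growth function. The class $\GG(\beta,f)$ consists of the weighted graphs which have an intrinsic pseudo metric and a vertex $o$ such that
\begin{itemize}
\item[(G1)] all balls $B_r$ are finite, and $m(B_r)\le e^{f(r)}$ for large $r$,
\item[(G2)] there is $C$ with $\varrho(x,y)\le C(1+|x|+|y|)^\beta$ whenever $x\sim y$.
\end{itemize}
\end{definition}

For $\beta=0$ condition (G2) means finite jump size. For $\beta=1$ it always holds, by the triangle inequality. Here is the main result.

\begin{theorem}[Volume test for backward uniqueness]\label{main}
Let $-1<\beta\le1$, let $f$ be a growth function and put $h(r)=r^{1-\beta}\log r$. The following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\int^\infty\frac{h'(r)}{\sqrt{h(r)f(r)}}\,dr=\infty$.
\item[(ii)] Every graph in $\GG(\beta,f)$ satisfies $\UC$.
\item[(iii)] Every graph in $\GG(\beta,f)$ satisfies $\BU$.
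\item[(iv)] For every locally finite, stochastically complete tree in $\GG(\beta,f)$ with $c\equiv0$, the operator $e^{-L}$ is injective on $\ell^\infty(V)$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark.} (a) For finite jump size and for arbitrary jumps, (i) reads
$$\int^\infty\sqrt{\frac{\log r}{r\,f(r)}}\,dr=\infty\qquad\text{and}\qquad\int^\infty\frac{dr}{r\sqrt{f(r)\log r}}=\infty,$$
respectively. In particular, polynomial volume growth in any intrinsic metric with finite balls implies $\BU$.

(b) No regularity of $f$ is required. In (ii) and (iii) there is no restriction on the killing term or the vertex degree, and no lower bound on $m$.

(c) By duality, $e^{-tL}$ is injective on $\ell^\infty(V)$ if and only if the heat kernels $p_t(x,\cdot)$, $x\in V$, span a dense subspace of $\ell^1(V,m)$. So (i) is the exact test for this property as well.

\medskip

Without a volume bound, stochastic completeness puts no restriction on the history of a single vertex, even for the combinatorial Laplacian.

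\begin{theorem}\label{standard}
Let $\psi\in C_c^\infty(\R)$ vanish on $[1,\infty)$. Then there are a locally finite, stochastically complete tree with standard weights, a vertex $o$ and $g\in\ell^\infty(V)$ such that $e^{-tL}g(o)=\psi(t)$ for all $t\ge0$ and $e^{-L}g=0$.
\end{theorem}

The next statement is a corollary of Theorem~\ref{main}. Its exponent is the one known for stochastic completeness \cite{GHM,Woj}.

\begin{coro}\label{cubic}
A connected graph with standard weights satisfies $\BU$ if the combinatorial balls about some vertex have $O(r^3)$ elements. The exponent $3$ cannot be increased.
\end{coro}

On a manifold $M$, a solution on $[0,T]$ is a continuous function on $[0,T]\times M$ which is smooth and satisfies $\partial_tu=\Delta u$ for $0<t<T$. Property $\BU$ is defined as above, and $B_r$ is the geodesic ball about a fixed point.

\begin{theorem}\label{manifold}
Let $f$ be a growth function.
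\begin{itemize}
\item[(a)] Assume \eqref{grig}. Let $u$ be a solution on a complete connected Riemannian manifold with $u_T=0$ and $\int_0^T\!\int_{B_r}u^2\le e^{f(r)}$ for large $r$. Then $u\equiv0$. In particular, $\BU$ holds if $\vol B_r\le e^{f(r)}$ for large $r$.
\item[(b)] If \eqref{grig} fails, then $\BU$ fails on some complete surface with $\vol B_r\le e^{f(r)}$ for large $r$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remark.} The surfaces in (b) are stochastically incomplete. We do not decide whether $\BU$ can fail on a stochastically complete manifold.

\section{Two estimates on $\ell^p$}\label{Estimates}
We compare a bounded solution with the solution of a Dirichlet problem on a finite set, and then bound the latter at complex times. In both estimates the measure of the set enters only to the power $1/p$.

\begin{lemma}\label{twopoint}
For $p\ge2$, $v,z\ge0$ and $\delta\in\R$,
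$$v^p+z^p-e^{\delta}v^{p-1}z-e^{-\delta}vz^{p-1}\ge-\frac p2(v^p+z^p)\sinh^2\delta.$$
\end{lemma}
\begin{proof}
By symmetry and homogeneity we may assume $v=1\ge z$. With $A=(1-z)(1-z^{p-1})\ge0$, the left hand side equals
$$A-(\cosh\delta-1)(z+z^{p-1})-(z-z^{p-1})\sinh\delta .$$
We have $z+z^{p-1}\le1+z^p$ and $\cosh\delta-1\le\frac12\sinh^2\delta$. Moreover, $0\le z-z^{p-1}\le1-z^{p-1}\le p(1-z)$. Hence $(z-z^{p-1})^2\le pA$, and so $(z-z^{p-1})|\sinh\delta|\le A+\frac p4\sinh^2\delta$. Since $\frac12+\frac p4\le\frac p2$, the claim follows.
\end{proof}

\begin{prop}[Exit estimate]\label{exit}
Let $\varrho$ be intrinsic, $B$ finite and $x_0\in B$. Let $\chi:V\to[0,D]$ satisfy $\chi(x_0)=0$, $\chi=D$ outside $B$ and, for some $s>0$,
$$|\chi(x)-\chi(y)|\le\min\{\varrho(x,y),s\}\qquad\text{whenever }x\sim y.$$
Let $p\ge2$, $\mu>0$ and $\alpha=ps^{-2}\sinh^2(\mu s)$. Then every solution with $|u|\le1$ satisfies
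$$|u_t(x_0)-e^{-tL_B}u_0(x_0)|\le e^{\alpha t-\mu D}\Big(\frac{3m(B)}{m(x_0)}\Big)^{1/p}.$$
\end{prop}
\begin{proof}
Let $\LL^0$ and $L^0_B$ be the operators with $c$ replaced by $0$. Put $w=1-\alpha(L^0_B+\alpha)^{-1}1$ on $B$ and $w=1$ elsewhere. Then $0\le w\le1$ and $(\LL^0+\alpha)w=0$ on $B$. Extend $e^{-tL_B}u_0$ by zero. The two functions
$$z_t=e^{\alpha t}w\pm(u_t-e^{-tL_B}u_0)$$
are non-negative outside $B$ and at $t=0$, and they satisfy $(\partial_t+\LL)z\ge0$ on $B$. Thus $(\partial_t+L_B)(z|_B)\ge0$, and Duhamel's formula gives $z\ge0$. It remains to bound $w(x_0)$.

Put $\phi=e^{-\mu\chi}$, $\kappa=e^{-\mu D}$ and $v=w\phi$. Outside $B$ we have $v=\kappa$, and $g=w^{p-1}\phi^p-\kappa^p$ vanishes there. Testing the equation for $w$ with $g$ gives
$$\alpha\sum_{B}(v^p-\kappa^pw)\,m=-\frac12\sum_{x,y}b(x,y)(w(x)-w(y))(g(x)-g(y)).$$
Only pairs with a vertex in $B$ contribute, so the sum converges absolutely. The product of the two differences is the left hand side of Lemma~\ref{twopoint} for the numbers $v(x),v(y)$ and $e^\delta=\phi(x)/\phi(y)$. For $x\sim y$, convexity gives $|\sinh\delta|\le\varrho(x,y)\sinh(\mu s)/s$. Hence the right hand side is at most
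$$\frac\alpha2\sum_{x\in B\text{ or }y\in B}b(x,y)\varrho(x,y)^2v(x)^p\le\frac\alpha2\Big(\sum_Bv^pm+\kappa^pm(B)\Big).$$
We obtain $\sum_Bv^pm\le3\kappa^pm(B)$. As $v(x_0)=w(x_0)$, this proves the claim.
\end{proof}

The next statement is a weak form of the theorem of Liskevich and Perelmuter \cite{LP}. We include the short proof.

\begin{prop}[Complex times]\label{complex}
Let $B$ be finite, $x_0\in B$, $|g|\le1$ and $p\ge2$. If $z\in\C$ satisfies $\sqrt p\,|\Im z|\le\Re z$, then $|e^{-zL_B}g(x_0)|\le(m(B)/m(x_0))^{1/p}$.
\end{prop}
\begin{proof}
Let $\Phi(\zeta)=|\zeta|^{p-2}\zeta$ and let $\Sigma$ be the convex cone $\{Z:|\Im Z|\le\sqrt p\,\Re Z\}$. For $\zeta\ne0$ and $a=(a_1+ia_2)\zeta/|\zeta|$, the real derivative of $\Phi$ satisfies
$$a\,\overline{D\Phi(\zeta)a}=|\zeta|^{p-2}\big((p-1)a_1^2+a_2^2+i(p-2)a_1a_2\big)\in\Sigma .$$
Integration along a segment gives $(\zeta-\zeta')\overline{(\Phi(\zeta)-\Phi(\zeta'))}\in\Sigma$. By Green's formula, $Z(v)=\sum_B(L_Bv)\overline{\Phi(v)}\,m$ lies in $\Sigma$ for all $v:B\to\C$. For $v_\tau=e^{-\tau zL_B}g$ we infer
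$$\frac d{d\tau}\|v_\tau\|_p^p=-p\Re\big(zZ(v_\tau)\big)\le0 .$$
Hence $m(x_0)|v_1(x_0)|^p\le\|g\|_p^p\le m(B)$.
\end{proof}

\section{Unique continuation in time}\label{Continuation}
In this section we prove all implications of Theorem~\ref{main} except (iv)$\Rightarrow$(i). We start with a lemma on functions of one variable.

\begin{lemma}\label{propagation}
Let $I$ be a compact interval and $F:I\to\R$. Let $k_j,y_j>0$ satisfy $k_{j+1}\ge2k_j$ and $\sum_jy_j=\infty$. Assume that there are entire functions $F_j$ with
$$|F-F_j|\le e^{-k_j}\ \text{ on }I,\qquad|F_j(z)|\le e^{k_j}\ \text{ if }\dist(z,I)\le y_j .$$
If $F$ vanishes on an interval $J\subseteq I$ of positive length, then $F\equiv0$.
\end{lemma}
\begin{proof}
In the unit disc slit along a radius, the harmonic measure of the slit tends to $1$ at the centre. Choose $\delta\in(0,1)$ such that it is at least $5/6$ for $|z|\le\delta$. The two constants theorem then gives the following. If an entire function is bounded by $e^k$ on a closed disc of radius $y$ and by $e^{-k/2}$ on one of its radii, then it is bounded by $e^{-k/4}$ on the concentric disc of radius $\delta y$.

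We may assume $y_j\le|J|$ and $k_j\ge8$. Passing to a residue class of $j$ modulo $3$ on which the series diverges, we may also assume $k_{j+1}\ge8k_j$.

Suppose $|F|\le e^{-k_j}$ on an interval $J'$ with $J\subseteq J'\subseteq I$. Then $|F_j|\le2e^{-k_j}\le e^{-k_j/2}$ on $J'$. We apply the above to the discs of radius $y_j$ about the endpoints of $J'$. At all points of $I$ within distance $\delta y_j$ of $J'$ this yields
$$|F|\le e^{-k_j/4}+e^{-k_j}\le e^{-k_j/8}\le e^{-k_{j-1}} .$$
Given $i$, choose $n$ with $\delta(y_{i+1}+\dots+y_n)\ge|I|$. Start with $J'=J$ and carry out this step for $j=n,n-1,\dots,i+1$. The result is $|F|\le e^{-k_i}$ on $I$. Now let $i\to\infty$.
\end{proof}

For this section and the next, put $\gamma=(1+\beta)/2>0$ and define $R_j>1$ by $h(R_j)=2^j$, $j\ge0$. Since $h(r)\le r^3$, we have $R_j\ge2^{j/3}$. The integral of $h'/\sqrt h$ over $[R_j,R_{j+1}]$ is a constant times $2^{j/2}$. As $f$ is monotone, condition (i) is therefore equivalent to
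\begin{equation}\label{series}
\sum_j\sqrt{2^j/f(R_j)}=\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}]
Assume (i). Let $u$ be a solution on $[0,T]$ with $|u|\le1$ and let $x_0\in V$. Suppose that $F(t)=u_t(x_0)$ vanishes on an interval of positive length. For large $j$ we write $R=R_j$ and $B=B_R$, and we define
$$F_j(z)=e^{-zL_B}u_0(x_0),\qquad H_j=\log\frac{3m(B)}{m(x_0)} .$$
By (G1) and \eqref{series}, $\sum_j\sqrt{2^j/H_j}=\infty$. Call $j$ \emph{good} if $H_j\le2^jR_j^{\gamma/2}$. The other indices contribute at most $\sum_jR_j^{-\gamma/4}<\infty$. So the series over the good indices diverges.

Let $\chi(x)=\min\{(|x|-R/2)_+,R/2\}$. For large $j$ we have $\chi(x_0)=0$. We claim that there is $A\ge1$ such that, for all large $j$,
$$|\chi(x)-\chi(y)|\le s:=AR^\beta\qquad\text{whenever }x\sim y .$$
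For $\beta=1$ this is obvious. Otherwise suppose $\chi(x)<\chi(y)$, so that $|x|<|y|$, $|x|<R$ and $|y|>R/2$. For $\beta\le0$ the claim follows at once from (G2). For $0<\beta<1$, (G2) gives $|y|\le R+C(1+2|y|)^\beta$. Hence $|y|\le2R$ for large $R$, and (G2) gives the claim again.

We apply Proposition~\ref{exit} with $D=R/2$, $p=R^\gamma$ and $\mu=\gamma\log R/(2s)$. For good $j$,
$$\mu D=\frac{\gamma}{4A}2^j,\qquad\alpha\le R^{2\gamma-2\beta}=\frac{2^j}{\log R},\qquad\frac{H_j}p\le\frac{2^j}{R^{\gamma/2}} .$$
With $k_j=\gamma2^j/(8A)$, we conclude that $|F-F_j|\le e^{-k_j}$ on $[0,T]$ for all large good $j$.

Let $I=[a,T]$, with $a>0$ so small that $F$ vanishes on a nondegenerate subinterval of $I$. Put $p_j=2+H_j/k_j$ and $y_j=a/(2\sqrt{p_j})$. If $\dist(z,I)\le y_j$, then $\sqrt{p_j}\,|\Im z|\le a/2\le\Re z$. So Proposition~\ref{complex} gives $|F_j(z)|\le e^{H_j/p_j}\le e^{k_j}$. Finally, $y_j\ge\frac a4\min\{1,\sqrt{k_j/H_j}\}$, and hence the sum of the $y_j$ over the good indices diverges. Lemma~\ref{propagation} gives $F=0$ on $I$. Letting $a\to0$ proves (ii).

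A bounded solution with $u_T=0$ remains a solution if it is extended by zero to $[0,T+1]$. Thus (ii) implies (iii). Since $e^{-tL}g$ is a bounded solution, (iii) implies (iv).
\end{proof}

\section{Stochastically complete trees without backward uniqueness}\label{Trees}
We now prove (iv)$\Rightarrow$(i). The tree is built from fast paths with an outward drift, which we call belts, and from slow paths, which we call tails. Along a belt the heat equation almost acts as a translation in time, and a belt is long enough to translate a signal out of the interval $[0,1]$. Each belt vertex passes its small error to a tail. The tail amplifies the error and hands it to a faster belt far away. The belts produce the volume, and the tails produce the distance.

\smallskip

The signal at the root is provided by a classical construction, cf.\ \cite[Section 1.3]{Hor}.

\begin{lemma}\label{bump}
Let $(d_n)$ be an infinite summable sequence of positive numbers. Then there is a real $\psi\in C_c^\infty(\R)$ with $\max\supp\psi=1$ and
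$$|\widehat\psi(\xi)|\le(1+\xi^2)^{-3/2}\prod_n(1+d_n^2\xi^2)^{-1/2}.$$
\end{lemma}
\begin{proof}
Add three terms equal to $1$ to the sequence. The convolution of the uniform distributions on the intervals $[-\sqrt3d_n,\sqrt3d_n]$ is a probability measure with compact support. Its Fourier transform obeys the bound because $(\sin x/x)^2\le(1+x^2/3)^{-1}$. In particular, it has a smooth density. Take a suitable translate of this density.
\end{proof}

Next we study a belt. For an integer $q\ge1$ define polynomials $w_n(\lambda)$ with values in $\C^2$ by $w_{-1}=(1,0)$, $w_0=(0,1)$ and
\begin{equation}\label{belt}
\lambda w_n=q(w_{n-1}-3w_n+2w_{n+1}),\qquad n\ge0 .
\end{equation}
On $\C^2$ we use the $\ell^1$ norm.

\begin{lemma}\label{taylor}
There are absolute constants $C_0\ge1$ and $\eps_0\in(0,1)$ with the following property. For integers $1\le K\le q$ put
$$\xi_0=e^{-2}\eps_0\sqrt{Kq},\qquad\Lambda(\xi)=(1+e^2\xi^2/\xi_0^2)^{K/2}.$$
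Then there are polynomials $p_1,\dots,p_{q+1}$ with coefficients in $\R^2$ such that
\begin{align*}
|p_n(i\xi)|&\le2C_0\Lambda(\xi)&&\text{for }\xi\in\R,\\
|e^{in\xi/q}p_n(i\xi)-w_n(i\xi)|&\le2C_0e^{-K}&&\text{for }|\xi|\le\xi_0 .
\end{align*}
\end{lemma}
\begin{proof}
With $\zeta=\lambda/q$, the characteristic equation of \eqref{belt} is $2z^2-(3+\zeta)z+1=0$. Near $\zeta=0$ it has two distinct holomorphic roots, $z_+=1+\zeta+O(\zeta^2)$ and $z_-=\frac12+O(\zeta)$. So $w_n$ is a combination of $z_+^n$ and $z_-^n$ with bounded coefficients. Hence there are $C_0$ and $\eps_0$ such that $a_n(\lambda)=e^{-n\lambda/q}w_n(\lambda)$ satisfies $|a_n|\le C_0\exp(C_0n|\zeta|^2)$ for $|\zeta|\le\eps_0$. We may assume $2C_0\eps_0^2\le1$. With $\eta=\eps_0\sqrt{Kq}\le\eps_0q$ and $n\le q+1\le 2q$ we get
$$|a_n(\lambda)|\le C_0\exp(K|\lambda|^2/\eta^2)\qquad\text{for }|\lambda|\le\eta .$$
The $k$th Taylor coefficient of $a_n$ thus has norm at most $C_0e^K\eta^{-k}=C_0e^{K-2k}\xi_0^{-k}$. Let $p_n$ be the Taylor polynomial of degree less than $K$.

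For $|\xi|\le\xi_0$, summing the remaining terms gives $|a_n(i\xi)-p_n(i\xi)|\le2C_0e^{-K}$, which is the second estimate. In this range $K\xi^2/\eta^2\le K\xi^2/\xi_0^2\le\log\Lambda(\xi)$ by concavity of the logarithm, and the first estimate follows. For $|\xi|\ge\xi_0$ the bound on the coefficients gives $|p_n(i\xi)|\le2C_0(e|\xi|/\xi_0)^K\le2C_0\Lambda(\xi)$.
\end{proof}

\noindent\textbf{The tree.} On a locally finite tree with root $o$, any positive rates $\pi(x,y)$ for adjacent $x,y$ define a weighted graph with $c\equiv0$. Namely, put $m(o)=1$, $m(y)=m(x)\pi(x,y)/\pi(y,x)$ for each child $y$ of $x$, and $b(x,y)=m(x)\pi(x,y)$. Then $\LL u(x)=\sum_y\pi(x,y)(u(x)-u(y))$.

Integers $q\ge K\ge1$ and $\ell\ge2$ together with a number $\theta>0$ are called \emph{admissible} if
\begin{equation}\label{adm}
14C_0\,q\,\Gamma^\ell\le e^K,\qquad\text{where }\Gamma=3+(1+q)/\theta .
\end{equation}
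This implies $\ell+1\le K$, $1/\theta\le e^K$ and $(q+2)(\ell+1)\le e^K$.

A \emph{block} with these parameters is attached to a vertex $x_{-1}$, its anchor. It consists of the belt, a path $x_0,\dots,x_{q+1}$ with $x_0\sim x_{-1}$, and of one tail for each $0\le n\le q$, a path $y_{n,1},\dots,y_{n,\ell}$ with $y_{n,1}\sim x_n$.

Let admissible parameters $(q_j,K_j,\ell_j,\theta_j)$, $j\ge j_0$, be given. We attach a block of generation $j_0$ to the root. To each vertex $y_{n,\ell}$ of generation $j$ we attach a block of generation $j+1$, whose vertex $x_0$ is also denoted by $y_{n,\ell+1}$. The rate from the root to its only neighbor is $1$. In a block the rates are
$$\pi(x_n,x_{n-1})=q,\quad\pi(x_n,x_{n+1})=2q,\quad\pi(x_n,y_{n,1})=1,\quad\pi(y_{n,1},x_n)=\theta e^{-K}$$
for $0\le n\le q$, and $\pi(x_{q+1},x_q)=q$. All other rates out of $y_{n,1},\dots,y_{n,\ell}$ equal $\theta$.

\begin{prop}\label{solution}
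If $\sum_j\sqrt{K_j/q_j}<\infty$, then this tree carries a nontrivial bounded solution on $[0,1]$ with $u_1=0$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the algebra of finite sums of functions $e^{a\lambda}p(\lambda)$, where $a\ge0$ and $p$ is a real polynomial. Such a term acts on $\psi\in C_c^\infty(\R)$ by $\psi\mapsto(p(\partial)\psi)(\cdot+a)$. We will choose $U_x\in\mathcal A$ for $x\in V$ and $\psi$ as in Lemma~\ref{bump}, and put
\begin{equation}\label{ansatz}
u_t(x)=e^{-t}(U_x(\partial)\psi)(t)=\frac{e^{-t}}{2\pi}\int_\R e^{it\xi}U_x(i\xi)\widehat\psi(\xi)\,d\xi .
\end{equation}
Then $u_t=0$ for $t\ge1$. The heat equation holds at $x$ provided that
\begin{equation}\label{symbol}
(\lambda-1)U_x=\sum_y\pi(x,y)(U_y-U_x).
\end{equation}

\textit{Step 1: Definition of $U$.} Let $U=1$ at the root and $U=\lambda$ at its neighbor. Then \eqref{symbol} holds at the root. Consider a block for which $W=(U_{x_{-1}},U_{x_0})$ is already defined. On its belt put
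$$U_{x_n}=e^{n\lambda/q}\,p_n(\lambda)\cdot W,\qquad1\le n\le q+1 .$$
Fix $0\le n\le q$. Put $Y_0=e^{-K}U_{x_n}$ and define $Y_k=U_{y_{n,k}}$, $1\le k\le\ell+1$, by
\begin{align*}
Y_1&=\lambda U_{x_n}-q(U_{x_{n-1}}-3U_{x_n}+2U_{x_{n+1}}),\\
Y_2&=\big(1+e^{-K}+(\lambda-1)/\theta\big)Y_1-Y_0,\\
Y_{k+1}&=\big(2+(\lambda-1)/\theta\big)Y_k-Y_{k-1},\qquad2\le k\le\ell .
\end{align*}
These are the equations \eqref{symbol} at $x_n$, $y_{n,1}$ and $y_{n,k}$. The pair $(Y_\ell,Y_{\ell+1})$ serves as $W$ for the next block. So $U$ is defined everywhere, and \eqref{symbol} holds except possibly at the leaves $x_{q+1}$. Both $U_{x_q}$ and $U_{x_{q+1}}$ belong to $e^\lambda\mathcal A$, so that $u_t(x_q)=u_t(x_{q+1})=0$ for $t\ge0$. Hence, for $t\ge0$, the heat equation holds at the leaves as well.

\textit{Step 2: Estimates in a block.} Let $\lambda=i\xi$ and $N=\max\{|U_{x_{-1}}|,|U_{x_0}|\}$. Lemma~\ref{taylor} gives $|U_{x_n}|\le2C_0\Lambda N$ for $-1\le n\le q+1$. We claim that
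\begin{equation}\label{tail}
|Y_k|\le\Lambda^2N,\qquad1\le k\le\ell+1 .
\end{equation}
Put $\tau=\max\{1,|\xi|/\xi_0\}$. As $\xi_0\le q$, we have $|\xi|\le q\tau$. The recursion yields
$$|Y_k|\le(\Gamma\tau)^\ell\max\{|Y_0|,|Y_1|\}.$$
Let first $|\xi|\le\xi_0$. Then each $U_{x_n}$ differs from $w_n\cdot W$ by at most $2C_0e^{-K}N$. By \eqref{belt}, the expression for $Y_1$ vanishes if $w_n\cdot W$ is substituted for $U_{x_n}$. Thus $\max\{|Y_0|,|Y_1|\}\le14C_0qe^{-K}\Lambda N$, and \eqref{adm} gives $|Y_k|\le\Lambda N$. Let now $|\xi|>\xi_0$. Then $\max\{|Y_0|,|Y_1|\}\le14C_0q\tau\Lambda N$, and \eqref{adm} gives
$$|Y_k|\le e^K\tau^{\ell+1}\Lambda N\le(e\tau)^K\Lambda N\le\Lambda^2N .$$
This proves \eqref{tail}.

\textit{Step 3: Choice of $\psi$.} By \eqref{tail}, the quantity $N$ grows at most by the factor $\Lambda_j^2$ from generation $j$ to generation $j+1$. Hence, for all $x\in V$,
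$$|U_x(i\xi)|\le2C_0(1+|\xi|)\prod_j(1+d_j^2\xi^2)^{K_j},\qquad d_j=\frac{e^3}{\eps_0\sqrt{K_jq_j}} .$$
By assumption $\sum_jK_jd_j<\infty$. Apply Lemma~\ref{bump} to the sequence in which $d_j$ is repeated $2K_j$ times. Then \eqref{ansatz} is bounded uniformly in $x\in V$ and $t\ge0$. It is nontrivial on $[0,1]$, since $u_t(o)=e^{-t}\psi(t)$.
\end{proof}

It remains to fit the tree into the class $\GG(\beta,f)$.

\begin{proof}[Proof of Theorem~\ref{main}, \textup{(iv)}$\Rightarrow$\textup{(i)}]
Assume that the series \eqref{series} converges.

\textit{Parameters.} Put $f_j=\min\{f(R_j),R_j^2\}$. Since $2^{j/2}/R_j=R_j^{-\gamma}\sqrt{\log R_j}$ is summable, so is $\sqrt{2^j/f_j}$. Let $g_j=\inf_{i\ge j}(2/3)^{i-j}f_i$. This sequence is nondecreasing and satisfies $\sum_{i\le j}g_i\le3f_j$ and
$$\sum_j\sqrt{2^j/g_j}\le\sum_i\sqrt{2^i/f_i}\,\sum_{j\le i}(3/4)^{(i-j)/2}<\infty .$$
In particular $g_j/2^j\to\infty$. With $R=R_{j+1}$ we set
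$$q_j=\lfloor g_j/18\rfloor,\qquad\ell_j=\lceil R^{1-\beta}\rceil+1,\qquad\theta_j=\tfrac12R^{-2\beta},\qquad K_j=C_12^{j+1}=C_1h(R).$$
We have $q_j\le R^2$, $\Gamma_j\le7R^4$ and $\ell_j\le3R^{1-\beta}$. So \eqref{adm} holds for a sufficiently large integer $C_1$ independent of $j$. Choose $j_0$ with $K_j\le q_j$ for $j\ge j_0$. The parameters are then admissible, and $\sum_j\sqrt{K_j/q_j}<\infty$. As $\beta>-1$, we also have
\begin{equation}\label{qlarge}
q_j\ge K_j\ge\ell_j\ge R^{1-\beta}\ge R^{-2\beta}=2\theta_j .
\end{equation}

\textit{Metric.} Let $\Deg(x)=\sum_y\pi(x,y)$ and give the edge $xy$ the length $\max\{\Deg(x),\Deg(y)\}^{-1/2}$. The resulting path metric is intrinsic. In generation $j$ the edges inside a tail have length $R^\beta$, so each tail has length between $R$ and $2R$. Edges at a belt vertex have length at most $q_j^{-1/2}$, which is at most $R^\beta$ by \eqref{qlarge}. On a path leading away from the root, they contribute at most $(q_j+2)q_j^{-1/2}\le3R$. Therefore a vertex $x$ of generation $j>j_0$ satisfies
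$$R_j<|x|\le5\sum_{i\le j}R_{i+1},$$
and the edge to its parent has length at most $R_{j+1}^\beta$. For $\beta<1$ we have $R_{j+1}/R_j\to2^{1/(1-\beta)}>1$. So $|x|$ is comparable to $R_{j+1}$ and (G2) holds. For $\beta=1$ there is nothing to check.

\textit{Volume.} Consider a block of generation $j$. The rate from its anchor to $x_0$ is $1$ or $\theta_{j-1}$, and so at most $q_j$. Hence $m(x_0)\le m(x_{-1})$. Moreover, $m(x_n)=2^nm(x_0)$ and $m(y_{n,k})=e^K\theta^{-1}m(x_n)\le e^{2K}m(x_n)$. The block has at most $e^K$ vertices, so its measure is at most $2^{q+1}e^{3K}m(x_{-1})\le e^{5q}m(x_{-1})$. By induction, the root and the generations up to $j$ have total measure at most
$$\exp\Big(6\sum_{i\le j}q_i\Big)\le e^{f_j}.$$
They form a finite set which contains $B_r$ for $R_j\le r\le R_{j+1}$. Thus all balls are finite, and $\log m(B_r)\le\min\{f(r),r^2\}$ for $r\ge R_{j_0}$.

\textit{Conclusion.} The tree belongs to $\GG(\beta,f)$. By \cite[Theorem 1.1]{HKS}, a graph with $c\equiv0$ is stochastically complete if it has an intrinsic metric with finite balls and $\int^\infty r\,dr/\max\{1,\log m(B_r)\}=\infty$. This applies to our tree. So the solution of Proposition~\ref{solution} equals $e^{-tL}u_0$. It follows that $u_0\ne0$ and $e^{-L}u_0=0$, and (iv) fails.
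\end{proof}

\section{Manifolds}\label{Manifolds}
On a manifold an annulus can be cut into arbitrarily many layers, with an energy estimate across each of them. This is what jumps prevent, and it leads to the weaker condition \eqref{grig}. By monotonicity, \eqref{grig} is equivalent to $\sum_j4^j/f(2^j)=\infty$.

\begin{proof}[Proof of Theorem~\ref{manifold}]
(a) Replacing $f$ by $\max\{f(r),r^2\}$ preserves the divergence of the series, so we assume $f(r)\ge r^2$. Extend $u$ by zero to $(0,T+2)\times M$. The extension is a distributional solution and hence smooth.

Let $v$ be a smooth solution. Let $0\le\phi\le1$ be Lipschitz with compact support in $(0,T+2)\times M$, and assume $|\partial_t\phi|+|\nabla\phi|^2\le A$. Testing the equation with $\phi^2v$ and with $\phi^2\partial_tv$ gives
$$\iint\phi^2|\nabla v|^2\le4A\iint_{\supp\phi}v^2,\qquad\iint\phi^2(\partial_tv)^2\le4A\iint_{\supp\phi}|\nabla v|^2 .$$
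Fix $J=[a,T+1]$ with $0<a<T$. We apply these inequalities alternately to $v=u,\partial_tu,\dots,\partial_t^{k-1}u$, on $2k$ equally spaced cylinders between $[a/2,T+3/2]\times B_R$ and $J\times B_{R/2}$. By completeness, cutoff functions with $A\le C(k+k^2/R^2)$ exist. For large $R$ we obtain
$$\|\partial_t^ku\|_{L^2(J\times B_{R/2})}\le\big(C(k+k^2/R^2)\big)^ke^{f(R)/2},$$
with $C$ independent of $k$ and $R$. For large $k$ take $R=r_k:=\max\{2^j:f(2^j)\le k\}$. Then $r_k\to\infty$ and $r_k^2\le k$.

Let $\varphi\in C_c(M)$ and $G(t)=\int_t^{T+1}\!\int_Mu_s\varphi\,d\!\vol ds$. All derivatives of $G$ vanish at $T+1$. So, for large $k$,
$$\sup_J|G^{(k)}|\le|J|^{1/2}\|G^{(k+1)}\|_{L^2(J)}\le M_k:=(C'k^2/r_k^2)^k .$$
We have $r_k^2\ge\frac34\sum_{j\ge0:f(2^j)\le k}4^j$ and $\sum_{k\ge f(2^j)}k^{-2}\ge1/(2f(2^j))$. Hence $\sum_kM_k^{-1/k}=\infty$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hor}, a function with such derivative bounds vanishes identically if it vanishes to infinite order at one point. Thus $G=0$. As $a$ and $\varphi$ were arbitrary, $u\equiv0$.

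\smallskip

(b) Put $\nu_j=\inf_{i\ge j}2^{-i}f(2^i)$. This sequence is nondecreasing, and $\sum_j2^j/\nu_j\le2\sum_i4^i/f(2^i)<\infty$. Choose a smooth increasing $\sigma$ with $\sigma(r)=r$ near $0$ such that $\nu=\sigma'/\sigma$ is eventually nondecreasing and $\nu_{j-1}\le8\nu\le\nu_j$ on $[2^j,2^{j+1}]$ for large $j$. Consider $\R^2$ with the complete metric $dr^2+\sigma(r)^2d\vartheta^2$. For large $r$ we have $\log\sigma(r)\le C+f(r)/4$ and $f(r)\ge r^2$. So $\vol B_r\le2\pi r\sigma(r)\le e^{f(r)}$.

The radial solution of $\Delta\phi_\lambda=\lambda\phi_\lambda$ with $\phi_\lambda(0)=1$ is $\phi_\lambda=\sum_k\lambda^ka_k$, where $a_0=1$ and
$$a_{k+1}(r)=\int_0^r\frac1{\sigma(t)}\int_0^t\sigma(s)a_k(s)\,ds\,dt .$$
For large $s$ we have $\sigma(s)\int_s^\infty dt/\sigma(t)\le1/\nu(s)$. Since $\int^\infty ds/\nu(s)<\infty$, the function $a_1$ is bounded.

As $a_k(r)\le r^{2k}/(2k)!$, the entire function $\lambda\mapsto\phi_\lambda(r)$ has order at most $1/2$. By Sturm--Liouville theory its zeros are simple and equal $-\lambda_n(r)$, where $\lambda_n(r)$ are the radial Dirichlet eigenvalues of $B_r$. Hadamard's theorem gives
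$$\phi_\lambda(r)=\prod_n\big(1+\lambda/\lambda_n(r)\big),\qquad\sum_n1/\lambda_n(r)=a_1(r).$$
The eigenvalues decrease in $r$, so the numbers $d_n=\sup_r1/\lambda_n(r)$ are summable. With $\psi$ from Lemma~\ref{bump}, the function
$$u_t(r)=\frac1{2\pi}\int_\R e^{it\xi}\phi_{i\xi}(r)\widehat\psi(\xi)\,d\xi$$
is a bounded solution which equals $\psi(t)$ at the origin. By dominated convergence it is the limit of $\prod_{n\le N}(1+\partial_t/\lambda_n(r))\psi(t)$ as $N\to\infty$. Hence $u_1=0$.
\end{proof}

\section{Graphs with standard weights}\label{Standard}
We finish with the two statements on the combinatorial Laplacian. The passage from cubic growth to exponential growth in an intrinsic metric follows \cite{GHM}, and the antitrees are those of \cite{Woj}.

\begin{proof}[Proof of Corollary~\ref{cubic}]
We may assume that the graph is infinite. Let $d(x)$ be the combinatorial distance from the given vertex, $S_r=\#\{x:d(x)=r\}$ and $N_r=S_0+\dots+S_r$. Put
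$$\Phi(n)=\sum_{r<n}(2S_r+2S_{r+1})^{-1/2},\qquad\varrho(x,y)=|\Phi(d(x))-\Phi(d(y))| .$$
A vertex with $d(x)=r$ has at most $S_{r\pm1}$ neighbors at distance $r\pm1$. So $\varrho$ is intrinsic, and its jump size is at most $1$. By Jensen's inequality, $\Phi(2n)-\Phi(n)\ge n(4N_{2n}/n)^{-1/2}$. This is bounded below by a positive constant, as $N_r=O(r^3)$. Hence the graph belongs to $\GG(0,f)$ with $f(r)=C(1+r)$, and Theorem~\ref{main} gives $\BU$.

For sharpness let $S_r=\lceil(r+1)^{2+\eps}\rceil$ and join all vertices of consecutive spheres. Then $N_r=O(r^{3+\eps})$. The radial solution of $(\LL+\lambda)\phi_\lambda=0$ with $\phi_\lambda(0)=1$ is determined by
$$S_rS_{r+1}\big(\phi_\lambda(r+1)-\phi_\lambda(r)\big)=\lambda\sum_{i\le r}S_i\phi_\lambda(i).$$
So $\phi_\lambda(r)$ is a polynomial of degree $r$ with constant term $1$. Its zeros are the negatives of the $r$ radial Dirichlet eigenvalues of the ball of radius $r-1$. Its linear coefficient is $\sum_{i<r}N_i/(S_iS_{i+1})$, which is bounded in $r$. Exactly as at the end of Section~\ref{Manifolds}, we obtain a nontrivial bounded solution with $u_1=0$.
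\end{proof}

\begin{proof}[Proof of Theorem~\ref{standard}]
We construct the tree together with functions $g_x\in C_c^\infty(\R)$ which vanish on $[1,\infty)$, starting from $g_o=\psi$. Each vertex other than the root will be either ordinary or special. The \emph{level} $k(x)$ is the number of special vertices on the path from $o$ to $x$, including $x$. Let $g_x^-$ be the function at the parent of $x$, and let $g_o^-=g_o$. All norms are supremum norms.

If $x$ is the root or special, let $d_x$ be the least positive integer with
\begin{equation}\label{dlarge}
d_x\ge2^{k(x)}(\|g_x'\|+\|g_x''\|).
\end{equation}
An ordinary vertex inherits $d_x$ from its parent. The vertex $x$ receives $d_x$ ordinary children, each with the function $g_x(\cdot+1/d_x)$. Thus \eqref{dlarge} holds at all vertices. It also receives two special children, each with the function
$$g_x+\tfrac12(g_x-g_x^-)+\tfrac12e_x,\qquad e_x=g_x'-d_x\big(g_x(\cdot+1/d_x)-g_x\big).$$
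By construction $g_x'=\sum_{y\sim x}(g_y-g_x)$. So $u_t(x)=g_x(t)$ solves the heat equation, and $u_1=0$.

By \eqref{dlarge} we have $\|e_x\|\le2^{-k(x)}$ for all $x$, and $\|g_x-g_x^-\|\le2^{-k(x)}$ for ordinary $x$. Induction gives $\|g_x-g_x^-\|\le(k(x)+1)2^{-k(x)}$ for all $x$. Passing to an ordinary child does not change the norm. Hence $\|g_x\|\le\|\psi\|+\sum_k(k+1)2^{-k}$, and $u$ is bounded.

It remains to prove stochastic completeness, for then $u_t=e^{-tL}u_0$. By induction on the level, only finitely many triples $(g_x,g_x^-,d_x)$ occur on each level, up to a common translation of the two functions. So the degree is bounded on each level. If the tree were stochastically incomplete, \cite[Theorem 1]{KL} would give $l\ge0$ with $\sup l=1$ and $\LL l=-l$. Choose $\eps\in(0,1/4)$ so small that $v=l-\eps k$ satisfies $\sup v>1/2$. Take $x_n$ with $v(x_n)\to\sup v$. The levels of the $x_n$ are bounded, and so are their degrees. Therefore $\liminf\LL v(x_n)\ge0$. On the other hand, $\LL k\ge-2$ gives $\LL v\le-v+2\eps$, so that $\limsup\LL v(x_n)<0$. This contradiction completes the proof.
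\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} \emph{Analysis of Dirichlet forms I: Stochastic completeness}, preprint (2026), arXiv:2612.07489.

\bibitem{MG} \emph{A proof of Kendall's Markov group conjecture}, preprint (2026), arXiv:2612.11188.

\bibitem{Dav} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem{DZ} H. Dong, Q. S. Zhang, Time analyticity for the heat equation and Navier--Stokes equations, J. Funct. Anal. \textbf{279} (2020), 108563.

\bibitem{Fol} M. Folz, Volume growth and stochastic completeness of graphs, Trans. Amer. Math. Soc. \textbf{366} (2014), 2089--2119.

\bibitem{FLW} R. L. Frank, D. Lenz, D. Wingert, Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory, J. Funct. Anal. \textbf{266} (2014), 4765--4808.

\bibitem{Gri} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

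\bibitem{GHM} A. Grigor'yan, X. Huang, J. Masamune, On stochastic completeness of jump processes, Math. Z. \textbf{271} (2012), 1211--1239.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang, Y. Sun, Flow decomposition and stochastic completeness of weighted graphs, preprint (2026), arXiv:2609.26138.

\bibitem{HHW} F. Han, B. Hua, L. Wang, Time analyticity of solutions to the heat equation on graphs, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{Hor} L. H\"ormander, The analysis of linear partial differential operators I, Springer, 1983.

\bibitem{Hua} X. Huang, On uniqueness class for a heat equation on graphs, J. Math. Anal. Appl. \textbf{393} (2012), 377--388.

\bibitem{HKS} X. Huang, M. Keller, M. Schmidt, On the uniqueness class, stochastic completeness and volume growth for graphs, Trans. Amer. Math. Soc. \textbf{373} (2020), 8861--8884, arXiv:1812.05386.

\bibitem{KL} M. Keller, D. Lenz, Dirichlet forms and stochastic completeness of graphs and subgraphs, J. Reine Angew. Math. \textbf{666} (2012), 189--223.

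\bibitem{Koo} P. Koosis, The logarithmic integral I, Cambridge University Press, 1988.

\bibitem{LM} T.-K. Lee, A. Mohandas, Ancient caloric functions and parabolic frequency on graphs, preprint (2024), arXiv:2412.15145.

\bibitem{LP} V. A. Liskevich, M. A. Perelmuter, Analyticity of submarkovian semigroups, Proc. Amer. Math. Soc. \textbf{123} (1995), 1097--1104.

\bibitem{Tac} S. T\"acklind, Sur les classes quasianalytiques des solutions des \'equations aux d\'eriv\'ees partielles du type parabolique, Nova Acta Soc. Sci. Upsal. (4) \textbf{10} (1936).

\bibitem{Woj} R. K. Wojciechowski, Stochastically incomplete manifolds and graphs, in: Random walks, boundaries and spectra, Progr. Probab. \textbf{64}, Birkh\"auser, 2011, 163--179.

\end{thebibliography}
\end{document}
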